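\documentclass[12pt,leqno]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\Alt}{\textup{Alt}}
\newcommand{\End}{\textup{End}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\GammaL}{\Gamma\textup{L}}
\newcommand{\GammaSp}{\Gamma\textup{Sp}}
\newcommand{\Gtwo}{\textup{G}_2}
\newcommand{\Cyc}{\textup{C}}
\newcommand{\Z}{\textup{Z}}
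\newcommand{\Tr}{\textup{Tr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of the classification of finite groups\\ with three $\Aut(G)$-orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the classification of the finite groups $G$ on which
$\Aut(G)$ has three orbits, and determine the groups that $\Aut(G)$ induces on
the two characteristic factors. The only deep result used is Hering's list of
transitive linear groups, and the symplectic family is found without it. We do
not need Dornhoff's classification, Shult's theorem, the submodule structure of
exterior squares, or a computer. The last line of Glasby's table must be
enlarged to agree with the list of Li and Zhu: as printed, it omits a group of
order $3^{29}$, among others.
\end{abstract}

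\section{Introduction}

A finite group $G$ is a \emph{$3$-orbit group} if it is the union of exactly
three $\Aut(G)$-orbits. For such a group put $N=\langle G',\Phi(G)\rangle$. Both
$V=G/N$ and $W=N$ are elementary abelian (Lemma~\ref{L:reduce}), and we write
$V=\F_r^{\,m}$ and $W=\F_p^{\,n}$. The groups $A$ and $B$ that $\Aut(G)$ induces
on $V$ and $W$ are transitive on the sets $V^\#$ and $W^\#$ of nonzero vectors.

The 3-orbit groups whose order is not a prime power were described by Laffey and
MacHale~\cite{LM}. Dornhoff~\cite{Dor}, building on Higman~\cite{Hig}, found the
groups on which a solvable group of automorphisms has three orbits. The
2-groups were settled by Bors and Glasby~\cite{BG} and by Li and
Zhu~\cite{LZ1}, and the $p$-groups of odd order by Li and Zhu~\cite{LZ2} and by
Glasby~\cite{Gla}. We reprove the resulting classification in the format
of~\cite[Theorem~1.1]{Gla}. The groups on lines 3--7 are constructed in
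Definition~\ref{D:groups}.

\begin{theorem}\label{T:main}
A finite group $G$ is a $3$-orbit group if and only if it is isomorphic to a
group in Table~$\ref{Tab}$. In that case $1<N<G$, and $V$, $A$, $W$, $B$ are as
shown there.
\end{theorem}

\begin{table}[!ht]
\caption{The 3-orbit groups. On line 7, $\Gamma_U$ is the stabilizer of $U$ in
$\GammaL_1(q)$.}\label{Tab}
\centering\small
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{lllllll}\hline
$\quad G$&$V$&$A$&$W$&$B$&Conditions&Ref.\\ \hline
1. $(\Cyc_{p^2})^n$&$\F_p^{\,n}$&$\GL_n(p)$&$\F_p^{\,n}$&$\GL_n(p)$&$n\ge1$&\ref{L:reduce}\\
2. $\F_q^{\,d}\rtimes\Cyc_r$&$\F_r$&$\GL_1(r)$&$\F_q^{\,d}$&$\GammaL_d(q)$&$q=p^{r-1}$, $\F_r^\times=\langle p\rangle$&\ref{L:reduce}\\
3. $A(n,\theta)$&$\F_2^{\,n}$&$\GammaL_1(2^n)$&$\F_2^{\,n}$&$\GammaL_1(2^n)$&$|\theta|>1$ odd&\ref{L:even}\\
4. $B(n)$&$\F_2^{\,2n}$&$\GammaL_1(2^{2n})$&$\F_2^{\,n}$&$\GammaL_1(2^n)$&$n\ge1$&\ref{L:even}\\
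5. $P$&$\F_2^{\,6}$&$\Cyc_7\rtimes\Cyc_9$&$\F_2^{\,3}$&$\GammaL_1(8)$&&\ref{L:even}\\
6. $X(q)$&$\F_q^{\,3}$&$\GammaL_3(q)$&$\F_q^{\,3}$&$\GammaL_3^+(q)$&$q$ odd&\ref{L:cross}\\
7. $H(d,q,U)$&$\F_q^{\,d}$&$\Sp_d(q).\Gamma_U$&$\F_q/U$&$(\Gamma_U)^{W}$&$q$ odd, $U$ admissible&\ref{L:Heis}\\ \hline
\end{tabular}
\end{table}

One correction to~\cite{Gla} is unavoidable. Line~7 there consists of the
groups with $U=0$, for which $n$ divides $m$. Example~\ref{E:missing} is a
3-orbit group of order $3^{29}$ with $m=26$ and $n=3$, so
\cite[Theorem~1.1]{Gla} is false as printed. The groups with $U\ne0$ are covered
by row~8 of~\cite[Table~1]{LZ2}, and we claim no new groups.
Remark~\ref{R:printed} recovers the printed statement whenever $m$ and $n$
avoid a certain divisibility condition.

For nonabelian $p$-groups, the proofs in~\cite{Gla,LZ2} begin with Hering's
theorem. They quote Dornhoff's classification when $A$ is solvable,
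\cite{BG} or~\cite{LZ1} when $p=2$, and Shult's theorem~\cite{Shu} to exclude
odd exponent $p^2$. They then decompose $\Lambda^2V$ for the nonsolvable
transitive groups, with some help from {\sc Magma}. We keep Hering's theorem,
and with it the classification of finite simple groups, but none of the other
ingredients. Instead of asking whether $A$ and $B$ are solvable, we compare $m$
with $n$.

\begin{description}
\item[Case 1: $p=2$.] A fixed point argument puts $A$ inside $\GammaL_1(2^m)$.
Comparing binary digits of exponents then shows that squaring is a monomial,
unless $G\cong P$.
\item[Case 2: $p>2$ and $n<m$.] Zsigmondy's theorem gives an element of $A$ that
is irreducible on $V$ and trivial on $W$, and Schur's lemma gives line~7.
Hering's theorem is not used.
\item[Case 3: $p>2$ and $n=m$.] A count shows that the components of the
commutator map all have the same rank. Evaluating this rank on one component
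leads to line~6.
\end{description}

Several of the tools are old. Encoding $G$ by its power and commutator maps, and
studying these through eigenvectors of a cyclic group, is Higman's
method~\cite{Hig}; see also~\cite{Dor,BG}. The equivariance of squaring is
exploited in~\cite{BG,LZ1}. Special groups with an irreducible automorphism that
centralizes the centre are familiar from minimal non-nilpotent
groups~\cite{Gol}, and related results appear in~\cite{Bei,BCL}. Lewis and
Wilson~\cite{LW} recover the field of a Heisenberg quotient from its commutator
map, as we do in Case~2.

Section~\ref{S:prep} disposes of lines 1 and 2 and sets up the notation.
Sections~\ref{S:one}--\ref{S:three} treat the three cases.
Section~\ref{S:ex} computes $A$ and $B$ for lines 3--7, which completes the
proof, and lists the isomorphisms between the groups in the table.

\section{Preliminaries to the proof of Theorem~\ref{T:main}}\label{S:prep}

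Groups act on the right, and scalars are written on the left.

\begin{lemma}\label{L:reduce}
If $G$ is a $3$-orbit group, then $N$ is its only characteristic subgroup other
than $1$ and $G$, both $V$ and $W$ are elementary abelian, and $A$ and $B$ are
transitive on $V^\#$ and $W^\#$. Theorem~$\ref{T:main}$ holds for groups that
are not nonabelian $p$-groups.
\end{lemma}

\begin{proof}
At most two primes divide $|G|$, so $G$ is solvable by Burnside's theorem, and
$N\ne G$. If $G$ is abelian, then it is a $p$-group, as otherwise it has
elements of four different orders. Since $G$ is not elementary abelian, we get
$N\ne1$. Hence the orbits are $\{1\}$, $N\setminus\{1\}$ and $G\setminus N$,
and the first sentence follows.

If $G$ is abelian, then $\Omega_1(G)=N=G^p$, so $G\cong(\Cyc_{p^2})^n$.
Conversely, $\GL_n(\mathbb{Z}/p^2\mathbb{Z})$ has three orbits on this group and
induces $\GL_n(p)$ on $V$ and on $W$.

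Suppose that $r\ne p$, and let $R$ be a Sylow $r$-subgroup. All elements outside
$N$ have order $r$, so the elementary abelian group $R$ acts fixed-point-freely
on $N$. Thus $R=\langle x\rangle$ has order $r$. The union of the homogeneous
components of the $\F_pR$-module $N$ is $B$-invariant, and so equals $N$. Hence
there is only one component, and $N=\F_q^{\,d}$, where $x$ acts as a scalar
$\zeta$ of order $r$ and $\F_q=\F_p(\zeta)$. An automorphism taking $xN$ to
$x^jN$ conjugates $\zeta$ to $\zeta^j$. It is therefore semilinear on $N$, and
$j$ is a power of $p$ modulo $r$. So $B\le\GammaL_d(q)$, and transitivity of $A$
gives $\F_r^\times=\langle p\rangle$ and $q=p^{r-1}$. Conversely, for such $q$
the group $\GammaL_d(q)$ acts on $\F_q^{\,d}\rtimes\langle\zeta\rangle$. It is
transitive on $N^\#$ and on the nontrivial cosets of $N$, and each of these
cosets is a conjugacy class.
\end{proof}

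Now let $G$ be a $p$-group such that $W=G'\ne1$ is central, and $W$ and $V=G/W$
are elementary abelian. Write $V$ and $W$ additively, and define
\[
\beta\colon V\times V\to W,\quad (xW,yW)\mapsto[x,y],\qquad\qquad
Q\colon V\to W,\quad xW\mapsto x^p.
\]
The map $\beta$ is bilinear and alternating, and its values span $W$. If $p>2$,
then $Q$ is linear. If $p=2$, then $Q(x+y)=Q(x)+Q(y)+\beta(x,y)$.

\begin{lemma}\label{L:lift}
For two such groups, every pair of linear isomorphisms $V\to V_1$ and
$W\to W_1$ that carries $(\beta,Q)$ to $(\beta_1,Q_1)$ is induced by a group
isomorphism. The action of $A$ on $V$ determines an action on $W$, with
image~$B$. The group $G$ has three orbits if and only if $A$ is transitive on
$V^\#$ and on $W^\#$.
\end{lemma}

\begin{proof}
Lift a basis $e_1,\dots,e_m$ of $V$ to $x_1,\dots,x_m\in G$. The group generated
by a central copy of $W$ and the $x_i$, subject to $x_i^p=Q(e_i)$ and
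$[x_i,x_j]=\beta(e_i,e_j)$, has order at most $|V||W|$, and so is $G$. This
proves the first claim. The second holds because the values of $\beta$ span
$W$. As $e_1$ and its lift $x_1$ are arbitrary, each nontrivial coset of $W$
lies in one orbit, and the third claim follows.
\end{proof}

\begin{definition}\label{D:groups}
Given a biadditive map $\gamma\colon V\times V\to W$, make $V\times W$ a group by
\[
(x,z)(y,z')=(x+y,\;z+z'+\gamma(x,y)).
\]
Then $\beta(x,y)=\gamma(x,y)-\gamma(y,x)$. Also $Q(x)=\gamma(x,x)$ if $p=2$, and
$Q=0$ if $p>2$. We use the following choices.
\begin{enumerate}[(a)]
\item $A(n,\theta)$: here $V=W=\F_{2^n}$ and $\gamma(x,y)=x^\theta y$, where
$\theta\in\Aut(\F_{2^n})$ has odd order greater than~1. Thus
$Q(x)=x^{1+\theta}$.
\item $B(n)$: here $q=2^n$, $V=\F_{q^2}$, $W=\F_q$ and
$\gamma(x,y)=\Tr_{V/W}(\eps xy^q)$, where $\eps$ has order $q+1$. After
rescaling $W$ we have $Q(x)=x^{1+q}$.
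\item $P$: here $V=\F_{64}$, $W=\F_8$ and $\gamma(x,y)=\Tr_{V/W}(\eps xy^2)$,
where $\eps$ has order 63. Thus $Q(x)=\Tr_{V/W}(\eps x^3)$.
\item $X(q)$: here $q$ is odd, $V=\F_q^{\,3}$, $W=\Lambda^2_{\F_q}V$ and
$\gamma(x,y)=x\wedge y$.
\item $H(d,q,U)$: here $q$ is a power of an odd prime $p$, the space
$V=\F_q^{\,d}$ carries a nondegenerate alternating form $f$, and $U$ is a proper
$\F_p$-subspace of $\F_q$. We take $W=\F_q/U$ and $\gamma(x,y)=f(x,y)+U$.
\end{enumerate}
In (e), write $\Tr$ for the trace $\F_q\to\F_p$, and let
$U^\perp=\{c\in\F_q\mid\Tr(cU)=0\}$. We call $U$ \emph{admissible} if
\begin{enumerate}[(i)]
\item $U^\perp$ contains $1$ and generates the field $\F_q$, and
\item the stabilizer $\Gamma_U$ of $U$ in $\GammaL_1(q)$ is transitive on
$(\F_q/U)^\#$.
\end{enumerate}
The subspace $U=0$ is always admissible. Finally, $\GammaL_3^+(q)$ is the
extension by $\Aut(\F_q)$ of the group of matrices in $\GL_3(q)$ with square
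determinant.
\end{definition}

We quote two theorems.

\begin{theorem}[Zsigmondy~\cite{Zsi}]\label{T:Zs}
If $p$ is prime, $m\ge3$ and $p^m\ne2^6$, then there is a prime $\ell$ modulo
which $p$ has order $m$.
\end{theorem}

Such a \emph{primitive prime divisor} $\ell$ of $p^m-1$ divides neither $m$ nor
$|\GL_k(p)|$ for $k<m$. Hence a nontrivial $\ell$-element $g$ of $\GL_m(p)$ is
irreducible, and its centralizer in the matrix ring is the field $\F_p[g]$ of
order $p^m$.

\begin{theorem}[{Hering~\cite{Her}; see~\cite[Appendix~1]{Lie}}]\label{T:Her}
Let $A\le\GL_m(p)$ be transitive on $V^\#$, where $V=\F_p^{\,m}$ and $m\ge3$.
Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $V$ can be identified with $\F_{p^m}$ so that $A\le\GammaL_1(p^m)$.
\item $V=\F_q^{\,d}$ with $d\ge2$, and $V$ is the natural module for a normal
subgroup $S$ of $A$, where $S$ is $\SL_d(q)$, or $\Sp_d(q)'$ with $d\ge4$, or
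$\Gtwo(q)'$ with $d=6$ and $q$ even.
\item $p^m=2^4$ and $A\cong\Alt(7)$; or $p^m=3^4$; or $p^m=3^6$ and
$A\cong\SL_2(13)$.
\end{enumerate}
\end{theorem}

In case (a) put $A_0=A\cap\F_{p^m}^\times$. The group $A/A_0$ has order dividing
$m$ and permutes the cosets of $A_0$ in $\F_{p^m}^\times$ transitively. Therefore
\begin{equation}\label{E:index}
e=|\F_{p^m}^\times:A_0|\quad\text{divides}\quad\gcd(m,p^m-1).
\end{equation}
We also note that if $V$ is a vector space over a field $F$, then replacing $x$
by $x+y$ shows that
\begin{equation}\label{E:polar}
\beta(x,cx)=0\ \text{ for all }x\in V,\ c\in F\quad\Longrightarrow\quad
\beta(cx,y)=\beta(x,cy)\ \text{ for all }x,y,c.
\end{equation}

\begin{hypothesis}\label{H}
The group $G$ is a nonabelian 3-orbit $p$-group. Thus $N=G'=\Z(G)$ by
Lemma~\ref{L:reduce}, the maps $\beta$ and $Q$ are defined and $A$-equivariant,
and $m\ge2$. For $\lambda$ in the dual space $W^*$ put
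$\beta_\lambda=\lambda\circ\beta$. This alternating form is nonzero when
$\lambda\ne0$.
\end{hypothesis}

This hypothesis is in force in the next lemma and in
Sections~\ref{S:one}--\ref{S:three}.

\begin{lemma}\label{L:mn}
If $p=2$, then $Q$ maps $V^\#$ onto $W^\#$ with fibres of equal size, so
$n\mid m$. If $p>2$, then $n\le m$, and $Q$ is zero or an isomorphism of
$A$-modules.
\end{lemma}

\begin{proof}
If $p=2$, then the elements outside $N$ have a common order, which is not~2 as
$G$ is nonabelian. So $Q(V^\#)\subseteq W^\#$, and transitivity gives the rest.
Let $p>2$. If $n>m$, then a primitive prime divisor of $p^n-1$ divides $|B|$,
and hence $|A|$, but not $|\GL_m(p)|$. So $n\le m$. Finally, $Q$ is a
homomorphism between irreducible $A$-modules.
\end{proof}

\section{Case 1 of Theorem~\ref{T:main}: $p=2$}\label{S:one}

\begin{lemma}\label{L:semilinear}
If $p=2$, then $V$ can be identified with $\F_{2^m}$ so that
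$A\le\GammaL_1(2^m)$.
\end{lemma}

\begin{proof}
Suppose not. Then $m\ge3$, since $\GL_2(2)=\GammaL_1(4)$. Let $S$ be as in
Theorem~\ref{T:Her}(b), or let $S=\Alt(7)$ and $q=2$ in case~(c). Put $F=\F_q$.
The group $S$ is quasisimple, $F$-linear and transitive on $V^\#$, and $|\Z(S)|$
divides $q-1$.

Assume first that $n<m$. If $m\ne6$, then a primitive prime divisor of $2^m-1$
divides $|S/\Z(S)|$. If $m=6$, then $n\le3$, and 9 divides $|S/\Z(S)|$ for each
of $\SL_2(8)$, $\SL_3(4)$, $\SL_6(2)$, $\Sp_6(2)$ and $\Gtwo(2)'$. In both cases
$|S/\Z(S)|$ does not divide $|\GL_n(2)|$, so $S$ is trivial on $W$. Hence $Q$
takes a single value $w\ne0$ on $V^\#$. Its sum over a 3-dimensional subspace is
then $7w\ne0$. But this sum is zero for every quadratic map.

So $n=m$ and $Q$ is a bijection. Let $T$ be a Sylow 2-subgroup of $S$. We need
two standard properties of $S$; see~\cite{Wil} for these groups.
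\begin{enumerate}[(S1)]
\item If $q>2$, then there is an $F$-linear map $E\ne0$ with $E^2=0$ such that
$t_c=1+cE$ lies in $S$ for all $c\in F$.
\item The fixed space $C_V(T)$ has dimension one over $F$.
\end{enumerate}
For (S1) take a long root subgroup. This is a group of transvections of
$\SL_d(q)$, of $\Sp_d(q)$, or of the subgroup $\SL_3(q)$ of $\Gtwo(q)$, which
acts on $V$ as the sum of its natural module and the dual. For (S2), the
Frattini argument shows that $N_S(T)$ is transitive on $C_V(T)^\#$. If $q=2$,
then $N_S(T)=T$. If $q>2$, then $N_S(T)$ is a Borel subgroup, and it stabilizes
a one-dimensional $F$-subspace of $C_V(T)$.

We claim that $\beta(cx,y)=\beta(x,cy)$ for $c\in F$. This is clear if $q=2$, so
let $q>2$. Since $Q$ is an equivariant bijection, the elements $t_c$ with
$c\ne0$ all have the same fixed space on $W$, namely $Q(\ker E)$. Choose $x$
with $y=xE\ne0$. Then $t_1$ fixes $\beta(x,y)$, so every $t_c$ does. This says
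that $\beta(x+cy,y)=\beta(x,y)$, that is, $\beta(cy,y)=0$. By transitivity the
same holds for all $y$, and the claim follows from~\eqref{E:polar}.

Write $C_V(T)=Fv$. The nonzero $T$-invariant subspace $\beta(v,V)$ contains a
nonzero vector fixed by $T$, and this vector is $Q(u)$ for some nonzero
$u\in Fv$. By the claim, $\beta(u,V)=\beta(v,V)$. So $Q(u)=\beta(u,y)$ for
some~$y$. Now $Q(u+y)=Q(y)$, contradicting the injectivity of~$Q$.
\end{proof}

Let $J$ be the set of integers $j$ with $0<j<2^m$ that have at most two nonzero
binary digits. Multiplication by 2 modulo $2^m-1$ rotates the digits and
permutes $J$.

\begin{lemma}\label{L:digits}
Let $e$ divide $\gcd(m,2^m-1)$, and suppose that distinct $j,j'\in J$ are
congruent modulo $(2^m-1)/e$. Then $m=6$, $e=3$, and $\{j,j'\}$ is a rotation of
$\{3,24\}$.
\end{lemma}

\begin{proof}
The nonzero digits of $j$ and $j'$ occupy at most four positions modulo $m$. So
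two cyclically consecutive occupied positions are a distance $h\ge m/4$ apart.
After a rotation we have $j,j'<2^{m-h+1}$, and then
\[
2^m-1\le e\,|j-j'|\le e\,(2^{m-h+1}-2).
\]
This forces $e>2^{h-1}\ge2^{\lceil m/4\rceil-1}$. As $e\le m$, we get $m\le20$.
In this range $\gcd(m,2^m-1)>1$ only for $m=6,12,18,20$, where it equals
$3,3,9,5$. The inequality leaves $m=6$ and $e=3$. Now $J$ is the union of the
rotation classes of $1,5,9,3$, of sizes $6,6,3,6$. Modulo 21 these become
\[
\{1,2,4,8,16,11\},\quad\{5,10,20,19,17,13\},\quad\{9,18,15\},\quad\{3,6,12\}.
\]
The only coincidences are therefore $3\equiv24$ and its rotations.
\end{proof}

\begin{theorem}\label{T:one}
If $p=2$, then $G$ is isomorphic to $A(n,\theta)$, $B(n)$ or $P$.
\end{theorem}

\begin{proof}
Take $V=F=\F_{2^m}$ as in Lemma~\ref{L:semilinear}, and let
$A_0=\langle\omega\rangle$. Since $\omega^{2^m-1}=1$, the element $\omega$ has
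an eigenvector on the $F$-space $\Hom_{\F_2}(W,F)$. So there are a nonzero
additive map $\phi\colon W\to F$ and $\eta\in F^\times$ with
$\phi(w\omega)=\eta\phi(w)$ for all $w\in W$. We are free to multiply $\phi$ by
a nonzero scalar, or to follow it by a field automorphism.

Being quadratic, the nonzero function $\phi Q\colon F\to F$ has a unique
expression
\[
\phi Q(x)=\sum_{j\in J}c_jx^j\qquad(c_j\in F).
\]
From $\phi Q(\omega x)=\eta\,\phi Q(x)$ we get $\omega^j=\eta$ whenever
$c_j\ne0$. The exponents that occur are thus congruent modulo
$|A_0|=(2^m-1)/e$. By~\eqref{E:index} and Lemma~\ref{L:digits} there are two
possibilities.

\smallskip
\emph{The function $\phi Q$ is a monomial.} It has no zero on $V^\#$, and $Q$ is
onto, so $\phi$ is injective. As $Q$ is not additive, we may assume that
$\phi Q(x)=x^{1+2^s}$ with $1\le s\le m/2$. Comparing the sizes of fibres gives
\[
\frac{2^m-1}{2^n-1}=\gcd(1+2^s,2^m-1)\le1+2^s.
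\]
If $n<m$, then the left side is at least $1+2^{m-n}\ge1+2^{m/2}$. Hence $m=2n$
and $s=n$, and $G\cong B(n)$ by Lemma~\ref{L:lift}. If $n=m$, then
$x\mapsto x^{1+\theta}$ is a bijection, where $\theta\colon x\mapsto x^{2^s}$ is
a nontrivial automorphism of $F$. For any $\theta\in\Aut(F)$,
\begin{equation}\label{E:odd}
x\mapsto x^{1+\theta}\text{ is a bijection of }F\iff|\theta|\text{ is odd}.
\end{equation}
Indeed, $x^{1+\theta}=1$ implies $x^{\theta^2}=x$. If $|\theta|$ is odd, this
gives $x^\theta=x$, so $x^2=1$ and $x=1$. If $|\theta|$ is even, then the norm
from the fixed field of $\theta^2$ to that of $\theta$ is not injective. Thus
$G\cong A(n,\theta)$.

\smallskip
\emph{We have $m=6$, $|\omega|=21$ and, without loss of generality,
$\phi Q(x)=ax^3+bx^{24}$.} Then $\eta=\omega^3$ has order 7, so $\phi(W)$ is a
nonzero $\F_8$-subspace of $F$. Hence $n$ is 3 or 6. If $n=6$, then $Q$ is a
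bijection, so $\omega^7$ fixes no nonzero vector of $W$, and $\omega^7-1$ is
invertible on $W$. But $\phi$ vanishes on its image, a contradiction. So $n=3$,
the map $\phi$ is injective, and after scaling $\phi(W)=\F_8$. Now
$(\phi Q)^8=\phi Q$ gives $b=a^8$, whence $\phi Q(x)=\Tr_{F/\F_8}(ax^3)$. This
has no zero on $V^\#$, so $a$ is not a cube. Following $\phi$ by squaring and
substituting $x^2$ for $x$ replaces $a$ by $a^2$, while scaling $x$ multiplies
$a$ by a cube. We may therefore take $a=\eps$, and $G\cong P$.
\end{proof}

\section{Case 2 of Theorem~\ref{T:main}: $p>2$ and $n<m$}\label{S:two}

\begin{theorem}\label{T:two}
If $p>2$ and $n<m$, then $G\cong H(d,q,U)$ with $U$ admissible.
\end{theorem}

\begin{proof}
We have $Q=0$ by Lemma~\ref{L:mn}. If $m=2$, then $n=1$ and $G\cong H(2,p,0)$.
Let $m\ge3$, and choose $g\in A$ whose order is a primitive prime divisor of
$p^m-1$. Then $g$ is irreducible on $V$ and trivial on $W$. So $g$ preserves
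every form $\beta_\lambda$, and hence its radical. Thus $\beta_\lambda$ is
nondegenerate for all $\lambda\ne0$.

Fix a nonzero $\mu\in W^*$, and define $c_\lambda\in\End(V)$ by
$\beta_\lambda(x,y)=\beta_\mu(c_\lambda x,y)$. Each $c_\lambda$ commutes with
$g$, and so lies in the field $\F_p[g]$. Let $F=\F_q$ be the subfield generated
by $L=\{c_\lambda\mid\lambda\in W^*\}$, and write $V=F^d$. Since $\beta_\lambda$
and $\beta_\mu$ are skew-symmetric, the identity
$\beta_\mu(cx,y)=\beta_\mu(x,cy)$ holds for $c\in L$, and therefore for all
$c\in F$. Define $f(x,y)\in F$ by
\[
\Tr(cf(x,y))=\beta_\mu(cx,y)\qquad\text{for all }c\in F.
\]
Then $f$ is a nondegenerate alternating $F$-bilinear form, and
$\beta_\lambda=\Tr(c_\lambda f)$. Put $U=L^\perp$. The space $F/U$ is dual to
$L\cong W^*$, so it may be identified with $W$, and then
$\beta(x,y)=f(x,y)+U$. Rescaling $W$ by 2 and applying Lemma~\ref{L:lift} gives
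$G\cong H(d,q,U)$. Condition~(i) holds because $U^\perp=L$ and $c_\mu=1$.
Condition~(ii) then follows from the direct calculation of $B$ in
Lemma~\ref{L:Heis}.
\end{proof}

\section{Case 3 of Theorem~\ref{T:main}: $p>2$ and $n=m$}\label{S:three}

Throughout this section $p>2$ and $n=m$. For $v\in V^\#$ let
$C(v)=\{x\in V\mid\beta(v,x)=0\}$, and for nonzero $\lambda\in W^*$ let
$R(\lambda)$ be the radical of $\beta_\lambda$.

\begin{lemma}\label{L:rank}
The spaces $C(v)$ and $R(\lambda)$ all have the same dimension $k$, and
$0<k<m$. Moreover $m\ge3$ and $m\ne4$.
\end{lemma}

\begin{proof}
An element of $A$ fixes as many vectors in $W^*$ as in $W$, so $A$ is transitive
on $(W^*)^\#$ by the orbit-counting lemma. Hence $k=\dim C(v)$ and
$k'=\dim R(\lambda)$ are constants. Now $v\in R(\lambda)$ precisely when
$\lambda$ annihilates $\beta(v,V)$, which has codimension $k$ in $W$. Counting
such pairs $(v,\lambda)$ gives $(p^m-1)(p^k-1)=(p^m-1)(p^{k'}-1)$, so $k=k'$.
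Also $v\in C(v)\ne V$.

From $m=n\le\binom m2$ we get $m\ge3$. If $m=4$, then the Pfaffian vanishes on
the 4-dimensional space of forms $\beta_\lambda$. This is impossible, because
the Pfaffian is a nondegenerate quadratic form on the 6-dimensional space of
all alternating forms.
\end{proof}

\begin{lemma}\label{L:notsemi}
Case {\rm(a)} of Theorem~$\ref{T:Her}$ does not occur.
\end{lemma}

\begin{proof}
Suppose that $V=\F_{p^m}$ and $A\le\GammaL_1(p^m)$. The 2-part of $p^m-1$
exceeds that of $m$, so $-1\in A_0$ by~\eqref{E:index}. As $\beta$ is bilinear,
$-1$ acts trivially on $W$.

Let $\ell$ be a primitive prime divisor of $p^m-1$. A Sylow $\ell$-subgroup
$\langle g\rangle$ of $A$ lies in $A_0$, and is nontrivial on $W$ because $\ell$
divides $|B|$. So $g$ generates a subfield $K$ of $\End(W)$ of order $p^m$. The
stabilizer $A_v$ of the vector $v=1$ consists of field automorphisms
$x\mapsto x^{p^i}$. Such an element conjugates $g$ to $g^{p^i}$, so it acts
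$K$-semilinearly on $W$ with associated automorphism $c\mapsto c^{p^i}$. By
Dedekind's lemma on the independence of automorphisms, $\sum_{a\in A_v}a$ is
nonzero on $W$. Hence $A_v$ fixes some $w\in W^\#$. Both $A_v$ and $A_w$ have
index $p^m-1$ in $A$, so $A_v=A_w$. However, $-1$ fixes $w$ and moves $v$.
\end{proof}

\begin{theorem}\label{T:three}
If $p>2$ and $n=m$, then $G\cong X(q)$ and $A\le\GammaL_3(q)$, where $q^3=p^m$.
\end{theorem}

\begin{proof}
If $p^m=3^6$ and $A\cong\SL_2(13)$, then $-1\in A$ is trivial on $W$. So $|B|$
divides $1092$, which is not a multiple of $|W^\#|=728$. By this and the two
lemmas, case~(b) of Theorem~\ref{T:Her} holds. Since $\Sp_d(q)$ contains
$\SL_2(q^{d/2})$, we may change notation so that $V=F^d$ with $F=\F_q$, and $A$
contains $S=\SL_d(q)$. Here $d\ge2$, and $S$ is normal in $A$ if $d\ge3$.

Choose an $F$-basis $e_1,\dots,e_d$. Let $t_{ij}(c)\in S$ map $e_j$ to
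$e_j+ce_i$ and fix the other basis vectors, and let $T$ be the $p$-group
generated by the $t_{ij}(c)$ with $i<j$. It fixes some nonzero
$\lambda\in W^*$, and so preserves $\beta_\lambda$. Applying $t_{ij}(c)$ to
$\beta_\lambda(e_j,y)$, where $y\in Fe_l$, gives
\begin{equation}\label{E:perp}
\beta_\lambda(Fe_i,Fe_l)=0\qquad\text{whenever }i<j\le d\text{ and }l\ne j.
\end{equation}
If $i\le d-2$, then there are two choices of $j$, so $Fe_i\le R(\lambda)$.

We show that $Fe_1\le R(\lambda)$ also when $d=2$. By~\eqref{E:perp},
$\beta_\lambda(Fe_1,Fe_1)=0$. Applying $t_{12}(c)$ to $\beta_\lambda(ae_2,e_2)$
therefore gives
\[
\beta_\lambda(ae_2,ce_1)=\beta_\lambda(e_2,ace_1)\qquad(a,c\in F).
\]
The nonzero $T$-invariant space $R(\lambda)$ contains a nonzero $T$-fixed vector
$c_0e_1$. Taking $c=c_0$ shows that $\beta_\lambda(e_2,Fe_1)=0$, and then the
same identity gives $\beta_\lambda(Fe_2,Fe_1)=0$. For every $d$,
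Lemma~\ref{L:rank} now yields
\begin{equation}\label{E:size}
|C(v)|=|R(\lambda)|\ge\max\{q,\,q^{d-2}\}\qquad(v\in V^\#).
\end{equation}

It follows that $Fv\le C(v)$. This is clear from~\eqref{E:size} if
$C(v)\le Fv$. Otherwise $C(v)$ contains some $x\notin Fv$, and with it all the
images $x+cv$ of $x$ under the stabilizer $S_v$. By~\eqref{E:polar}, $\beta$
factors through an additive surjection $\Lambda^2_FV\to W$. Hence
$\binom d2\ge d$, that is, $d\ge3$. Now $S_v$ is transitive on $V\setminus Fv$
and $C(v)\ne V$, so $C(v)=Fv$. Then~\eqref{E:size} gives $d=3$, and
$\Lambda^2_FV\to W$ is a bijection.

As an $S$-module, $W$ is thus the dual of $V$. A linear functional fixed by
$S_v$ is constant on $V\setminus Fv$, and so is zero. Hence $Q(v)=0$ for all
$v$, and $G\cong X(q)$ by Lemma~\ref{L:lift}. Finally, $A$ normalizes $S$, and
so normalizes $\End_S(V)=F$.
\end{proof}

\section{Examples of 3-orbit groups}\label{S:ex}

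Theorems~\ref{T:one}, \ref{T:two} and~\ref{T:three} show that Table~\ref{Tab} is
complete. The next three lemmas prove the rest of Theorem~\ref{T:main}. For each
group on lines 3--7 we exhibit a linear group that preserves $(\beta,Q)$ and is
transitive on $V^\#$ and $W^\#$. Since $\beta\ne0$, this shows that $W=G'$, so
that Lemma~\ref{L:lift} applies.

\begin{lemma}\label{L:even}
The groups $A(n,\theta)$, $B(n)$ and $P$ are $3$-orbit groups, with $A$ and $B$
as on lines $3$--$5$.
\end{lemma}

\begin{proof}
For $A(n,\theta)$ and $B(n)$, the map $x\mapsto cx^\sigma$ on $V$ is compatible
with $Q$. It induces $w\mapsto c^{1+\theta}w^\sigma$ and
$w\mapsto c^{1+q}w^\sigma$, respectively, on $W$. So $\GammaL_1(2^m)$ acts, and
it induces all of $\GammaL_1(2^n)$ on $W$, by~\eqref{E:odd} in the first case.
Lemma~\ref{L:semilinear} shows that $A$ is no larger.

For $P$, the maps $a_1\colon x\mapsto\eps^3x$ and $a_2\colon x\mapsto\eps x^4$
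induce $w\mapsto\eps^9w$ and $w\mapsto w^4$, which generate $\GammaL_1(8)$. We
have $a_2^3=a_1^7$, so
$\langle a_1,a_2\rangle=\langle a_1^3\rangle\rtimes\langle a_2\rangle\cong
\Cyc_7\rtimes\Cyc_9$. This group is transitive on $V^\#$, since $a_2$ cycles the
three orbits of $\langle a_1\rangle$.

By Lemma~\ref{L:semilinear}, $A\le\GammaL_1(64)$ for some field structure on
$V$. An element of order 21 in $\GammaL_1(64)$ is a scalar, because it
centralizes $\F_8^\times$ and a field automorphism of order 3 does not. So the
field of scalars is $\F_2[a_1]$, the one we started with. If
$x\mapsto cx^{2^i}$ lies in $A$, then $Q(cx^{2^i})$ is an $\F_8$-linear
combination of $Q(x)$, $Q(x)^2$ and $Q(x)^4$. Comparing coefficients of
$x^{3\cdot2^i}$ gives $c^3\in\eps^{2^i-1}\F_8^\times$. As $\F_8^\times$ consists
of cubes, $i$ is even, and each such $i$ allows 21 values of $c$. Thus
$|A|\le63$.
\end{proof}

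\begin{lemma}\label{L:cross}
The group $X(q)$ is a $3$-orbit group with $A=\GammaL_3(q)$ and
$B=\GammaL_3^+(q)$.
\end{lemma}

\begin{proof}
In the basis $e_2\wedge e_3$, $e_3\wedge e_1$, $e_1\wedge e_2$ of $W$, field
automorphisms act coordinatewise, and $g\in\GL_3(q)$ acts as
$\det(g)g^{-\mathrm T}$. This matrix has determinant $\det(g)^2$, and it is
trivial only for $g=\pm1$. So $\GammaL_3(q)$ acts and induces the transitive
group $\GammaL_3^+(q)$ on $W$. Theorem~\ref{T:three} shows that $A$ is no
larger.
\end{proof}

Let $\GammaSp_d(q)$ be the group of semilinear bijections $a$ of $\F_q^{\,d}$
such that $f(xa,ya)=f(x,y)\tau_a$ for some $\tau_a\in\GammaL_1(q)$. The map
$a\mapsto\tau_a$ is onto $\GammaL_1(q)$ and has kernel $\Sp_d(q)$.

\begin{lemma}\label{L:Heis}
Let $G=H(d,q,U)$, where $U$ satisfies condition~{\rm(i)}. Then
$A=\{a\in\GammaSp_d(q)\mid\tau_a\in\Gamma_U\}$, and $B$ is the group induced by
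$\Gamma_U$ on $\F_q/U$. Hence $G$ is a $3$-orbit group if and only if $U$ is
admissible.
\end{lemma}

\begin{proof}
As $f$ is surjective, we have $G'=W$, and an element $a\in\GammaSp_d(q)$ lies
in $A$ precisely when $\tau_a$ stabilizes $U$. It remains to see that
$A\le\GammaSp_d(q)$.

Let $a\in A$. It permutes the nonzero forms $\beta_\lambda$, which are the forms
$\Tr(cf)$ with $0\ne c\in U^\perp$. The unique endomorphism $z$ of $V$ with
$\Tr(c'f(x,y))=\Tr(cf(zx,y))$ for all $x,y$ is the scalar $c'/c$. So $a$
normalizes the set of these ratios, which generates $\F_q$ by~(i). Thus $a$ is
semilinear, with field automorphism $\sigma$ say. Since $1\in U^\perp$, we have
$\Tr(f(xa,ya))=\Tr(cf(x,y))$ for some $c\ne0$. The $\F_q$-bilinear forms
$f(xa,ya)^{\sigma^{-1}}$ and $cf(x,y)$ have the same trace, and so are equal.
Hence $a\in\GammaSp_d(q)$.
\end{proof}

This completes the proof of Theorem~\ref{T:main}. We finish by comparing
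Table~\ref{Tab} with the table in~\cite{Gla}.

\begin{example}\label{E:missing}
Let $q=3^{13}$, and let $\sigma$ be the map $x\mapsto x^3$ on $\F_q$. By the
normal basis theorem, $\F_q\cong\F_3[t]/(t^{13}-1)$ with $\sigma$ acting as $t$.
Since 3 has order 3 modulo 13, the polynomial $t^{13}-1$ has an irreducible
cubic factor $h$. Let $U$ be the image of $h(\sigma)$. Then
$\F_q/U\cong\F_{27}$, and $-\sigma\in\Gamma_U$ acts on it as multiplication by
an element of order 26. So (ii) holds. Replacing $U$ by a scalar multiple
preserves (ii) and puts 1 in $U^\perp$. Then (i) holds too, as $|U^\perp|=27$
and $\F_3$ is the only proper subfield. Thus $H(2,3^{13},U)$ is a 3-orbit group
with $m=26$ and $n=3$.

Every $p$-group in~\cite[Table~1]{Gla} has $n\mid m$, so this group is missing.
The step that fails is in~\cite[Remark~5.6]{Gla}, where the irreducible
quotients of $\F_q$ under a subgroup of $\GammaL_1(q)$ are taken to be
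subfields.
\end{example}

\begin{remark}\label{R:printed}
The groups on line~7 of~\cite[Table~1]{Gla} are defined by the trace to
$\F_{p^n}$ of a symplectic form over $\F_{p^b}$, where $n\mid b\mid m$. This
trace is a symplectic form over $\F_{p^n}$. So these are the groups
$H(m/n,p^n,0)$, and Lemma~\ref{L:Heis} gives
$A=\GammaSp_{m/n}(p^n)\ge\Sp_{m/b}(p^b)$ and $B=\GammaL_1(p^n)$.

Suppose instead that $U\ne0$ is admissible, and let $K$ be the subfield
$\{c\in\F_q\mid cU\le U\}$, of order $p^k$. If $\dim_KW=1$, then (i) gives
$U^\perp=K=\F_q$, which is false. So $k$ is a proper divisor of $n$. The group
$\Gamma_U/K^\times$ embeds in $\Aut(\F_q)$ and is transitive on the
one-dimensional $K$-subspaces of $W$. Hence $(p^n-1)/(p^k-1)$ divides $m/2$.
When no proper divisor $k$ of $n$ has this property, Theorem~\ref{T:main} gives
the statement of~\cite{Gla} as printed.
\end{remark}

\begin{corollary}
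The only isomorphisms between groups in Table~$\ref{Tab}$ with different
parameters are $A(n,\theta)\cong A(n,\theta^{-1})$ and
$H(d,q,U)\cong H(d,q,U\tau)$ with $\tau\in\GammaL_1(q)$.
\end{corollary}

\begin{proof}
The orders of $G'$, $V$, $W$ and $A$ separate the lines, and they determine the
parameters except on lines 3 and~7. For line~7, the proof of
Lemma~\ref{L:Heis} applies equally to an isomorphism between two such groups.

An isomorphism $A(n,\theta)\to A(n,\theta')$ induces a map on $V$ that
normalizes $\GammaL_1(2^n)$. An element whose field automorphism has order
$t>1$ has order at most $t(2^{n/t}-1)<2^n-1$. So the induced map normalizes
$\F_{2^n}^\times$ and lies in $\GammaL_1(2^n)$, and we may take it to be the
identity. Then $x^{1+\theta'}$ is an additive function of $x^{1+\theta}$. One
exponent is thus a rotation of the other, and $\theta'=\theta^{\pm1}$.
Conversely, $x^{1+\theta^{-1}}=(x^{1+\theta})^{\theta^{-1}}$.
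\end{proof}

\end{document}
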